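# The 2-part of the Bloch–Kato conjecture for $K_2$ of elliptic curves with a rational point of order two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dummigan, Golyshev, de Jeu and Kerr made the 2-part of the Bloch–Kato conjecture for $L(E_u,2)$ explicit, where $E_u:y^2=x(x+1)(x+u^2)$. They did so under three unproved assumptions, and tested the resulting prediction numerically. We prove that their first assumption, that integral $K_2$ has rank one, implies the other two and the prediction itself. Unconditionally, we show that their $K_2$-class is 2-adically primitive, we express the order of the Selmer group as a 2-adic $L$-value, and we prove the 2-part of the Bloch–Kato formula for Beilinson's element for infinitely many non-CM curves. The main step is a proof of an Iwasawa main conjecture at the prime 2.

## 1. Introduction

For an elliptic curve $E/\mathbb Q$ of conductor $N$, put
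$$T=T_2E,\quad M=T(1),\quad A=E[2^\infty](-1),\quad \mathrm{Sel}(E)=H^1_f(\mathbb Q,A).$$
Let $K_2^T(E)$ be the kernel of the tame symbol and $\mathrm{reg}_2:K_2^T(E)\to H^1(\mathbb Q,M)$ the 2-adic regulator. Let $\gamma^-$ generate $H_1(E(\mathbb C),\mathbb Z)^-$. The real regulator $\mathrm{reg}_\infty$ is induced by
$$\{f,g\}\mapsto\frac1{2\pi}\int_{\gamma^-}\bigl(\log|f|\,d\arg g-\log|g|\,d\arg f\bigr).$$

### Known results

The paper [DGJK] constructs $\alpha_u\in K_2^T(E_u)$, recalled in §7. If $u>1$ and $4u\in\mathbb Z$, then $2\alpha_u$ is integral, and $\mathrm{reg}_\infty\alpha_u=\pm F(u)\neq0$, where $F(u)$ is the Mahler measure of $X+X^{-1}+Y+Y^{-1}+4u$. Put
$$q_u=\frac{L(E_u,2)}{(2\pi i)^2F(u)},\qquad s_u=\mathrm{ord}_2\#\mathrm{Sel}(E_u)\le\infty .$$
Let $\iota_{u,2}$ be the largest power of 2 dividing $\mathrm{reg}_2\alpha_u$ modulo torsion.

Suppose that $u\equiv4\pmod 8$ is positive and that every odd prime dividing $u(u^2-1)$ occurs to an odd power. Theorem 1 of [DGJK] gives $\iota_{u,2}\le2$, with $\iota_{u,2}=1$ if $u+1$ has a prime factor $\equiv3\pmod4$. Theorem 2 computes $\mathrm{Sel}(E_u)[2]$. Theorem 3 assumes that

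- **(a)** $H^2_{\mathcal M}(E_u,\mathbb Q(2))_{\mathbb Z}$ has dimension one,
- **(b)** $q_u\in\mathbb Q^\times$,
- **(c)** $\mathrm{Sel}(E_u)$ is finite,

and shows that the Bloch–Kato conjecture then *predicts*
$$\mathrm{ord}_2q_u+\mathrm{ord}_2\iota_{u,2}+2=2\omega_1(u)+\omega_3(u)+\omega(u^2-1)+s_u.\tag{1}$$
Here $\omega$ counts prime divisors, and $\omega_i$ counts those $\equiv i\pmod4$. I know of no later improvement of these theorems.

The weak Bloch–Kato conjecture replaces motivic cohomology by a constructed subspace. For CM curves and primes $\ge5$, see Bloch–Kato [BK] and Kings [Ki]. For modular forms, Gealy [Ge] deduces it from Kato's main conjecture and a finiteness conjecture; see also Brunault [Br]. Main conjectures at odd Eisenstein primes are proved in [GV, CGS].

Less is known at the prime 2 for non-CM curves. Kato [Ka] proves one divisibility after inverting 2. Greenberg [Gr] and Lin–Yin [LY] treat algebraic $\mu$-invariants. Burungale–Tian [BT], following OpenAI, prove the main conjecture localised at the central point, for curves with abelian 2-division field and root number $+1$. None of these results gives (1).

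### New results

Consider the following hypothesis.

> **(H)** $E$ has no complex multiplication and has good reduction at 2. It has a rational point $P$ of order 2 that lies on the identity component of $E(\mathbb R)$ and has nonzero reduction at 2.

Then $E$ is ordinary at 2. Let $\kappa\in\mathbb Z_2^\times$ satisfy $\kappa^2-a_2\kappa+2=0$. Let $\omega$ be a Néron differential with period lattice $L$. Write $\operatorname{Im}L=\omega_0\mathbb Z$ and $\varepsilon(z)=\operatorname{Im}z/\omega_0$. For the newform $f=\sum a_nq^n$ of $E$, put
$$\ell(\tau)=2\pi i\int_{i\infty}^\tau f=\sum_{n\ge1}\frac{a_n}{n}q^n,\qquad [r]=\varepsilon(\ell(r))\quad(r\in\mathbb Q).$$
The formula
$$\mu_E(b+2^n\mathbb Z_2)=\kappa^{-n}[b/2^n]-\kappa^{-n-1}[b/2^{n-1}]$$
defines the usual odd, bounded measure on $\mathbb Z_2^\times$ [MTT]. The 2-adic $L$-value we need is
$$\mathcal L(E)=\int_{1+4\mathbb Z_2}x^{-1}\,d\mu_E(x).$$

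With both sums running over odd primes, put
$$\Sigma(u)=\sum_{\mathrm{ord}_pu>0}\mathrm{ord}_2\gcd(4\,\mathrm{ord}_pu,\ p-1)+\sum_{\mathrm{ord}_p(u^2-1)>0}\mathrm{ord}_2\gcd\Bigl(2\,\mathrm{ord}_p(u^2-1),\ p-\bigl(\tfrac{-1}p\bigr)\Bigr).$$
For the $u$ of [DGJK], this equals $2\omega_1(u)+\omega_3(u)+\omega(u^2-1)$.

**Theorem A.** *Let $u>1$. Suppose that $u$ is an integer $\equiv4\pmod8$, or that $4u$ is an integer $\equiv\pm1\pmod8$.*

1. *We have $\iota_{u,2}=1$.*
2. *We have $\mathrm{ord}_2\mathcal L(E_u)+2=\Sigma(u)+s_u$ in $\mathbb Z\cup\{\infty\}$.*
3. *If (a) holds, then so do (b) and (c), and $\mathrm{ord}_2q_u+2=\Sigma(u)+s_u$. Thus (a) alone implies the 2-part of the Bloch–Kato conjecture, and in particular (1).*

The three parts strengthen Theorems 1, 2 and 3 of [DGJK] respectively. There is no condition on the exponents in $u(u^2-1)$, and parts 1 and 2 are unconditional.

Theorem A rests on a general result. Let $T^-$ be the unramified rank one quotient of $T$ at 2, and put $M^-=T^-(1)$. Let $c_\infty$ be the number of components of $E(\mathbb R)$. For odd $p$ put $\mathrm{Tam}_p=[H^1_f(\mathbb Q_p,M):H^1_{\rm ur}(\mathbb Q_p,M)]$. If $H$ is a finitely generated $\mathbb Z_2$-module of rank one, and $x\in H\otimes\mathbb Q$ is $2^j$ times a generator of $H/H_{\rm tors}$, write $\mathrm{ind}(x)=2^j$.

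**Theorem B.** *Let $E$ satisfy (H). Let $\beta\in H^2_{\mathcal M}(E,\mathbb Q(2))_{\mathbb Z}$ be the Beilinson–Kato element of §2, which has $\mathrm{reg}_\infty\beta=\pm L'(E,0)$.*

1. *$\mathrm{Sel}(E)$ is finite if and only if $\mathrm{reg}_2\beta\ne0$. In that case $H^1_f(\mathbb Q,M)$ has rank one, and*
$$\mathrm{ind}(\mathrm{reg}_2\beta)=\frac{2c_\infty\prod_{p\mid N}\mathrm{Tam}_p\cdot\#\mathrm{Sel}(E)}{\#H^0(\mathbb Q,E[2^\infty](1))\cdot\#H^0(\mathbb Q,E[2^\infty](-1))}.\tag{2}$$
2. *The image of $\mathrm{reg}_2\beta$ in $H^1(\mathbb Q_2,M^-)\otimes\mathbb Q$ is $\frac12c_\infty\mathcal L(E)$ times a generator of $H^1(\mathbb Q_2,M^-)$ modulo torsion.*

Since $L'(E,0)=\pm NL(E,2)/4\pi^2$, formula (2) is the 2-part of the Bloch–Kato formula [DGJK, (4.6)] for the line $\mathbb Q\beta$. The factors $c_\infty$ and $2$ are the Tamagawa factors at $\infty$ and $2$; compare (7) below with [DGJK, §6].

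**Corollary C.** *Let $a\equiv5$ and $b\equiv3\pmod8$ be primes such that $16b-a$ is a positive prime. For $E:y^2=x(x+a)(x+16b)$, the group $\mathrm{Sel}(E)$ is finite, $\mathrm{reg}_2\beta\neq0$, and (2) holds. These curves lie in infinitely many $\overline{\mathbb Q}$-isogeny classes.*

I do not prove (a). Nor do I prove unconditionally that $\mathcal L(E_u)\ne0$ for every $u$.

The strategy of comparing Iwasawa invariants is that of Greenberg–Vatsal [GV]. It requires a congruence modulo 2 between modular symbols and Dedekind sums, of the kind introduced by Mazur [Ma]. We obtain this from the unbounded denominators theorem. H. Yin and Chi–Liu–Nie have used that theorem in a related way for modular parametrisations; see [CLN].

## 2. Results quoted from the literature

In §§2–6, $E$ satisfies (H). Put $n_2=\#E(\mathbb F_2)$. Then $n_2=|\kappa-1|_2^{-1}\in\{2,4\}$.

**Honda** [Ho, Theorem 9]. Let $t=-x/y$ on a global minimal equation, viewed as a function on $\mathbb C/L$. Then $t(\ell(\tau))\in q\mathbb Z[[q]]$.

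**Calegari–Dimitrov–Tang** [CDT, Theorem 1.0.1]. Let $g$ be a modular form of integral weight for a finite index subgroup of $\mathrm{SL}_2(\mathbb Z)$, holomorphic on the upper half-plane and meromorphic at the cusps. If its expansion lies in $\mathbb Z[[q]]$, then $g$ is modular for a congruence subgroup.

**Kato** [Ka]. Let $G=\mathrm{Gal}(\mathbb Q(\mu_{2^\infty})/\mathbb Q)=\{\sigma_b:b\in\mathbb Z_2^\times\}$, and put
$$\mathbf H^i=\mathbb Q\otimes\varprojlim H^i(\mathbb Z[\zeta_{2^n},\tfrac12],j_*T),\qquad \omega^-=\int_{\gamma^-}\omega=\pm2i\omega_0/c_\infty .$$
We use only the following statements with 2 inverted, which Kato proves for all primes.

- **(K1)** Over $\mathbb Q\otimes\mathbb Z_2[[G]]$, the module $\mathbf H^1$ is free of rank one and $\mathbf H^2$ is torsion.
- **(K2)** There is $z^K=(z_n)\in\mathbf H^1$ such that, for every odd primitive character $\chi$ modulo $2^n$,
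$$\sum_b\chi(b)\,\sigma_b\exp^*(z_n)=\frac{L(E,\chi,1)}{\omega^-}\,\omega .$$
- **(K3)** At each height one prime containing $1+\sigma_{-1}$ but not 2, the length of $\mathbf H^2$ is at most that of $\mathbf H^1/\langle z^K\rangle$.
- **(K4)** There is $\beta\in H^2_{\mathcal M}(E,\mathbb Q(2))_{\mathbb Z}$ with $\mathrm{reg}_\infty\beta=\pm L'(E,0)$, such that the twist $z^K\otimes(\zeta_{2^n})_n$ has image $\pm n_2\,\mathrm{reg}_2\beta$ in $H^1(\mathbb Q,M)\otimes\mathbb Q$.

Statements (K1)–(K3) are [Ka, Theorems 12.4 and 12.5(1)–(3)]. Here $z^K$ is Kato's $\mathbf z_\gamma$ for the class $\gamma\in H^1(E(\mathbb C),\mathbb Q)^-$ dual to $\gamma^-$. The local term in 12.5(3) vanishes because the reduction at 2 is good.

Statement (K4) is read off from Kato's construction as follows. Take his elements $z_{1,N,1}(a(2^j),\{2\})\in K_2(Y_1(N))\otimes\mathbb Q$, attached to the classes $\delta$ of the paths $(a/2^j,i\infty)$. For these, only the Euler factor at 2 is removed, and its value at $s=0$ is $n_2$. The $f$-component of the real regulator is $2\pi i\,n_2L'(E,0)\,\delta^-$ [Ka, Theorems 2.6, 5.6, 6.6]. The $f$-component of the 2-adic regulator is the bottom class of the twist of $\mathbf z_\delta$ [Ka, §8 and 13.9–13.10]; the smoothing factor $(c^2-1)(d^2-1)$ occurs on both sides and cancels.

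By Rohrlich's nonvanishing theorem [Ro], these $\delta$ span $H^1(E(\mathbb C),\mathbb Q)$. Take the rational combination that gives $\gamma/n_2$. Extend it over the cusps by adding traces of symbols $\{\text{constant},\text{modular unit}\}$, which does not affect $f$-components, and push it forward to $E$. The result is $\beta$. It is integral by [SS, Theorem 1.1.2].

## 3. The 2-adic $L$-function modulo 2

Let $\Gamma=\mathbb Z_2^\times/\{\pm1\}$, and write $\langle x\rangle$ for the class of $x$. Put $\Lambda=\mathbb Z_2[[\Gamma]]=\mathbb Z_2[[X]]$, where $X=\langle3\rangle-1$. If $g\in\operatorname{Frac}\Lambda$ is a unit at the prime $(2)$, let $\lambda(g)$ be the $X$-adic valuation of $g\bmod2$. For $p\mid N$ put
$$e_p=\min(\mathrm{ord}_pN,2),\qquad g_p=\lambda(\langle p\rangle-1)=2^{\mathrm{ord}_2(p^2-1)-3}.$$
For a bounded measure $\nu$ on $\mathbb Z_2^\times$, put $\mathrm{pr}(\nu)=\int x^{-1}\langle x\rangle\,d\nu\in\Lambda[\frac12]$. The map $\mathrm{pr}$ is a ring homomorphism for convolution. If $\nu$ is odd, then $\frac12\mathrm{pr}(\nu)$ is the same integral taken over $1+4\mathbb Z_2$. Set $\mathbf L=\frac12\mathrm{pr}(\mu_E)$, so that $\mathbf L(0)=\mathcal L(E)$.

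**Proposition 3.1.** *We have $\mathbf L\in\Lambda\smallsetminus2\Lambda$ and $\lambda(\mathbf L)=\sum_{p\mid N}e_pg_p-2$.*

*Proof.* Let $\delta_m$ denote the Dirac measure at an odd integer $m$. Define integers $\rho_m$, $r^0_m$, $r_m$ by
$$\sum\rho_m\delta_m=(1-3\delta_3)(3-\delta_3),\qquad \sum r_m^0\delta_m=\prod_{p\mid N}(1-\delta_p)^{e_p},$$
with $\sum r_m\delta_m$ the product of these two. The $r_m$ are supported on divisors of $9N$, and
$$\sum r_m=\sum mr_m=\sum r_m/m=0.\tag{3}$$
Put
$$z(\tau)=\sum\rho_m\ell(m\tau),\qquad H(\tau)=\prod\eta(m\tau)^{r_m}\in1+q\mathbb Z[[q]],\qquad \Phi=t^2\,(x-x(P)).$$
By Honda's theorem and the formal group law, $t(z(\tau))\in q\mathbb Z[[q]]$. By (H) we have $x(P)\in\mathbb Z$, so $\Phi\in1+t\mathbb Z[[t]]$. The coefficient of $t$ in $\Phi$ is minus the coefficient of $xy$ in the Weierstrass equation. It is odd because $E$ is ordinary at 2.

**Step 1: $\Phi(z(\tau))/H(\tau)$ is a square in $\mathbb Z[[q]]$.**

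Let $W=W(\overline{\mathbb F}_2)$, with Frobenius $\sigma$. Choose an isomorphism $\widehat E\cong\widehat{\mathbb G}_m$ over $W$. It has the form $U=\exp(\varpi\log_{\widehat E}t)\in1+tW[[t]]$ with $\varpi\in W^\times$.

First, $\Phi/U$ is a square in $W[[t]]=W[[U-1]]$. Indeed, $\Phi\circ[2]$ is a square in $\mathbb Q(E)$, hence in the normal ring $W[[t]]$. In the coordinate $U$, write $\Phi(U^2)=g(U)^2$. Then $g(-U)=\pm g(U)$, so $g(U)$ equals $g_0(U^2)$ or $Ug_0(U^2)$ for some $g_0\in W[[U-1]]$. Thus $\Phi=g_0^2$ or $\Phi=Ug_0^2$. The first case is excluded by the odd linear coefficient of $\Phi$.

For $g\in qW[\frac12][[q]]$ put $\mathcal Dg=g(q)-\frac12g^\sigma(q^2)$. Dwork's lemma says that $\exp g$ is integral if and only if $\mathcal Dg$ is. In particular $\mathcal D(\varpi\ell)$ is integral. We have $a_{2^k}-\kappa a_{2^{k-1}}=(2/\kappa)^k$, and $a_{2^k}$ is odd. So integrality of the coefficients of all $q^{2^k}$ forces $\varpi^\sigma=\kappa\varpi$. Hence $\varpi\equiv1\pmod2$, and
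$$\mathcal D(\varpi\ell)=\varpi\sum_{k\ge0,\ m\text{ odd}}\kappa^{-k}\frac{a_m}mq^{2^km}.$$
Let $H_0=\prod_{m,n}(1-q^{mn})^{r^0_m}$. Then $\log H_0=-\sum b_nq^n/n$, where
$$\sum b_nn^{-s}=\zeta(s)\zeta(s-1)\prod_{p\mid N}(1-p^{1-s})^{e_p}.$$
Therefore
$$\mathcal D(\log H_0)=-\sum_{k\ge0,\ m\text{ odd}}\frac{b_m}mq^{2^km}.$$
Because $P$ is rational, $a_p$ is even for all odd $p\nmid N$. Comparing Euler factors gives $a_m\equiv b_m\pmod 2$ for all odd $m$. So $\mathcal D(\varpi\ell-\log H_0)\in2W[[q]]$.

Substituting $q^m$ for $q$ and summing with weights $\rho_m$ gives $\mathcal D(\varpi z-\log H)\in2W[[q]]$. By Dwork's lemma, $\exp(\varpi z)/H$ is a square in $W[[q]]$, and hence so is $\Phi(z)/H$. Its square root with constant term 1 also lies in $\mathbb Z[\frac12][[q]]$, so it lies in $\mathbb Z[[q]]$.

**Step 2: a congruence for modular symbols.**

For $\gamma\in\Gamma_0(9N)$ write
$$z(\gamma\tau)=z(\tau)+\Pi(\gamma),\qquad \sqrt H(\gamma\tau)=\vartheta(\gamma)\sqrt H(\tau).$$
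Both $\Pi$ and $\vartheta$ are homomorphisms, and $\Pi$ takes values in $\mathbb QL$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $d>0$, Dedekind's formula reads
$$\log\eta(\gamma\tau)-\log\eta(\tau)=\tfrac12\log(c\tau+d)+\pi i\Bigl(\frac{b-c}{12d}-s(b,d)\Bigr),$$
where $s(b,d)=\sum_{x\bmod d}((x/d))((bx/d))$. Together with (3), it gives
$$\vartheta(\gamma)=e^{-\pi iD(b/d)},\qquad D(b/d):=\tfrac12\sum r_m\,s(mb,d).$$

The meromorphic function $\sqrt{x-x(P)}$ on $\mathbb C$ transforms under $L$ by a quadratic character, which is nontrivial because $(P)-(O)$ is not principal. Write $L\cap\mathbb R=\mathbb Z\omega^+$. By (H), $P$ is the class of $\omega^+/2$. The function is odd about both $0$ and $\omega^+/2$, so it has period $\omega^+$. The character is therefore $(-1)^{\varepsilon}$.

It follows that the common stabiliser in $\Gamma_0(9N)$ of the three functions $t(z)$, $\Phi(z)$ and $\sqrt\Phi(z)/\sqrt H$ is the finite index subgroup
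$$\Gamma'=\{\gamma:\ \Pi(\gamma)\in L,\ (-1)^{\varepsilon(\Pi(\gamma))}=\vartheta(\gamma)\}.$$
These are meromorphic modular functions with expansions in $\mathbb Z[[q]]$, so they are algebraic over $\mathbb Q(j)$. Multiplying by a suitable nonzero element of $\mathbb Z[j]$ and a power of $\Delta$ removes their poles. By [CDT], $\Gamma'$ is a congruence subgroup.

Say $\Gamma'\supset\Gamma(2^kN')$, where $N'$ is an odd multiple of $9N$. The matrices $\left(\begin{smallmatrix}1&N'\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\N'&1\end{smallmatrix}\right)$ have $\Pi=0$ and $\vartheta=1$. They generate $\Gamma(N')/\Gamma(2^kN')=\mathrm{SL}_2(\mathbb Z/2^k)$. Hence $\Gamma'\supset\Gamma(N')$.

Fix $n\ge1$. For odd $b$, choose $\gamma_b\in\mathrm{SL}_2(\mathbb Z)$ that is diagonal modulo $N'$, has lower right entry $2^n$, and has upper right entry $\equiv b\pmod{2^n}$. Then $\Pi(\gamma_b)=z(b/2^n)-z(0)$, and $\gamma_b\gamma_{b'}^{-1}\in\Gamma(N')$. Put $Z(r)=\varepsilon(z(r))=\sum\rho_m[mr]$. We conclude that for all odd $b,b'$,
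$$Z(b/2^n)-Z(b'/2^n)\equiv D(b/2^n)-D(b'/2^n)\pmod2,\tag{4}$$
and that both sides are integers.

**Step 3: a congruence of measures.**

Let $\theta$ be the Bernoulli distribution on $\mathbb Z_2^\times$, given by $\theta(b+2^n\mathbb Z_2)=((b/2^n))$. Let $*$ denote the involution induced by $x\mapsto x^{-1}$. Define the odd distributions
$$\mu'=\Bigl(\sum\rho_m\delta_m^{-1}\Bigr)\mu_E,\qquad \mu''=\tfrac12\Bigl(\sum r_m\delta_m^{-1}\Bigr)\theta\theta^*.$$
Their values on $b+2^n\mathbb Z_2$ are, respectively,
$$\kappa^{-n}Z(b/2^n)-\kappa^{-n-1}Z(b/2^{n-1})\quad\text{and}\quad D(b/2^n)-D(b/2^{n-1}).$$
For the second value, separate the odd and even $x$ in the Dedekind sum.

By (4), for $n\geq2$ the value of $\mu'-\mu''$ on $b+2^n\mathbb Z_2$ has a class $d_n\in\mathbb Q_2/2\mathbb Z_2$ that is independent of $b$. Oddness gives $2d_n=0$. The distribution relation then gives $d_n=2d_{n+1}=0$. Hence
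$$\tfrac12\mathrm{pr}(\mu')\equiv\tfrac12\mathrm{pr}(\mu'')\pmod{2\Lambda}.\tag{5}$$

The odd measure $B=(1-3\delta_3)\theta$ is $\mathbb Z$-valued, and $B(1+4\mathbb Z_2)=-1$. So $\frac12\mathrm{pr}(B)$ and $\frac12\mathrm{pr}(B^*)$ are units of $\Lambda$. Moreover
$$\mu''=-\tfrac12\delta_3^{-1}BB^*\prod_{p\mid N}(1-\delta_p^{-1})^{e_p}.$$
Thus the right side of (5) lies in $\Lambda\smallsetminus2\Lambda$ and has $\lambda=\sum e_pg_p$. The left side is $\mathbf L$ times an element of $\Lambda$ congruent to $(1-\langle3\rangle^{-1})^2$ modulo 2. The proposition follows. ∎

## 4. The zeta element at 2

Put $M_\Lambda=M\otimes\Lambda$ and $M^-_\Lambda=M^-\otimes\Lambda$, where Galois acts on $\Lambda$ through the inverse tautological character. Their cohomology is Iwasawa cohomology for the real cyclotomic $\mathbb Z_2$-extension. Let $\mathbf z$ be the corestriction of $z^K\otimes(\zeta_{2^n})_n$ to that extension.

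**Lemma 4.1.** *The group $H^0(\mathbb Q_2,M^-_\Lambda)$ is zero and $H^2(\mathbb Q_2,M^-_\Lambda)$ is finite. At every height one prime of $\Lambda$, including $(2)$, the module $H^1(\mathbb Q_2,M_\Lambda^-)$ is free of rank one, and the image of $\mathbf z$ is $c_\infty\mathbf L$ times a generator.*

*Proof.* Over $W$, the isomorphism $U$ of §3 identifies $T^-$ with $\mathbb Z_2$, and identifies the image of $dU/U=\varpi\omega$ with 1. So $\omega$ maps to a generator $e$ of $(W\otimes T^-)^{G_{\mathbb Q_2}}$, and $\varphi e=\kappa^{-1}e$. The $(\varphi,\Gamma)$-module of $T^-$ is $\mathcal Oe$, where $\mathcal O$ is the 2-adic completion of $\mathbb Z_2((Y))$. Fontaine's isomorphism and the explicit reciprocity law [CC, Theorems II.1.3 and IV.2.1] give
$$\varprojlim H^1(\mathbb Q_2(\zeta_{2^n}),T^-)\cong\{g\in\mathcal O:\psi g=\kappa^{-1}g\},$$
and the class $(x_n)$ corresponding to $g$ satisfies $\exp^*(x_n)=(\kappa/2)^ng(\zeta_{2^n}-1)\,e$ for large $n$.

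The operator $\psi$ fixes $Y^{-1}$ and is topologically nilpotent on $\mathcal O/Y^{-1}\mathbb Z_2[[Y]]$. Since $\kappa\ne1$, every such $g$ lies in $\mathbb Z_2[[Y]]$. So $g=\int(1+Y)^xd\nu$ for a measure $\nu$ on $\mathbb Z_2$.

Restricting $\nu$ to $\mathbb Z_2^\times$ replaces $g$ by $(1-\kappa^{-1}\varphi)g$. This operator is bijective on $Y\mathbb Z_2[[Y]]$ and multiplies constants by $1-\kappa^{-1}$. So restriction identifies the Iwasawa cohomology above with an ideal of finite index in $\mathbb Z_2[[G]]$. After twisting by $(\zeta_{2^n})_n$, the $G$-linear identification is given by $x^{-1}\nu$.

Let $\nu$ correspond to $z^K$, after tensoring with $\mathbb Q$. Let $\chi$ be odd and primitive of large conductor $2^n$, with Gauss sum $\mathfrak g(\chi)$. Then (K2) and the definition of $\mu_E$ give
$$(\kappa/2)^n\,\mathfrak g(\chi)\int\bar\chi\,d\nu=\frac{L(E,\chi,1)}{\omega^-},\qquad \int\bar\chi\,d\mu_E=\kappa^{-n}\mathfrak g(\bar\chi)\frac{L(E,\chi,1)}{i\omega_0}.$$
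Since $\mathfrak g(\chi)\mathfrak g(\bar\chi)=-2^n$ and $\omega^-=\pm2i\omega_0/c_\infty$, we get $\mathrm{pr}(\nu)=\pm c_\infty\mathbf L$.

It remains to pass from $G$ to $\Gamma$. By local duality and $\kappa\neq1$, the group $H^2(\mathbb Q_2,M^-\otimes\mathbb Z_2[[G]])$ is finite. The same then holds with $\mathbb Z_2[[G]]$ replaced by any cyclic module, such as $\Lambda$ or the kernel of $\mathbb Z_2[[G]]\to\Lambda$. Hence corestriction to $H^1(\mathbb Q_2,M^-_\Lambda)$ has finite cokernel.

Corestriction factors through the $\sigma_{-1}$-coinvariants of our ideal, and these map to $\Lambda$ with finite kernel and cokernel. As always in Iwasawa cohomology, $H^0=0$, so $H^1(\mathbb Q_2,M_\Lambda^-)$ has rank one by the Euler characteristic formula. The map from the coinvariants to $H^1(\mathbb Q_2,M_\Lambda^-)$ therefore also has finite kernel. ∎

## 5. The main conjecture

Let $K$ be a complex of $\Lambda$-modules whose total cohomology is finitely generated. If the cohomology is torsion, put
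$$\mathrm{ch}\,K=\prod_i(\mathrm{char}\,H^iK)^{(-1)^i}\in(\operatorname{Frac}\Lambda)^\times/\Lambda^\times.$$
This is multiplicative in exact triangles. For $\pi\in\{2,X\}$, let $K/\pi$ be the cone of multiplication by $\pi$. The structure theory of $\Lambda$-modules gives the following standard fact. The cohomology of $K/\pi$ is finite exactly when every $H^iK$ is torsion with characteristic ideal prime to $\pi$. In that case
$$\text{the valuation of }\mathrm{ch}\,K\text{ modulo }\pi\text{ equals }\sum_i(-1)^i\,\mathrm{length}\,H^i(K/\pi).\tag{6}$$

We use Selmer complexes as in [Ne], taking care at the real place. Let $S$ be the set of primes dividing $2N$, and let $G_S$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $S\cup\{\infty\}$. Write $C(\cdot,\cdot)$ for continuous cochains, and write $\mathrm{Fib}=\mathrm{Cone}[-1]$.

Let $c$ be complex conjugation. The cohomology $H^*(\mathbb R,M)$ is computed by the complex $M\xrightarrow{c-1}M\xrightarrow{c+1}M\to\cdots$. Consider its quotient
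$$J=[\,0\to M/M^{c=-1}\to M\to M\to\cdots\,],$$
which starts in degree 0. The terms of $J$ are free over $\mathbb Z_2$. Its cohomology is $H^i(\mathbb R,M)$ for $i\ge2$, and zero otherwise.

For $R=\Lambda$ or $R=\mathbb Z_2=\Lambda/X$, and for $p\mid N$, put
$$C_p(R)=C(\mathbb Q_p,M_R)/C(\mathbb F_p,M^{I_p}\otimes R).$$
Define
$$D_R=\mathrm{Fib}\Bigl(C(G_S,M_R)\to(J\otimes R)\oplus\bigoplus_{p\mid N}C_p(R)\Bigr).$$
Then $D_\Lambda/X\simeq D_{\mathbb Z_2}$.

By Poitou–Tate duality, $H^i(G_S,M_R)\cong H^i(\mathbb R,M_R)$ for $i\ge3$. Also, $H^2(G_S,M_R)$ surjects onto the sum of the local $H^2$ at the places dividing $N\infty$, because the place 2 is omitted. So $D_R$ has cohomology only in degrees 1 and 2. The group $H^i(D_\Lambda)\otimes\mathbb Q$ is the twist of the part of $\mathbf H^i$ on which $\sigma_{-1}=-1$.

Choose $k\ge0$ and $\mathbf y\in H^1(D_\Lambda)$ with image $2^k\mathbf z$. Let $K$ be the cone of $\mathbf y:\Lambda[-1]\to D_\Lambda$.

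**Theorem 5.1 (main conjecture).** *We have*
$$\mathrm{char}\bigl(H^1(D_\Lambda)/\Lambda\mathbf y\bigr)=2^kc_\infty\,\mathrm{char}\,H^2(D_\Lambda).$$
*Equivalently, $\mathrm{ch}\,K=(2^kc_\infty)^{-1}$.*

*Proof.* Put
$$\widetilde D=\mathrm{Fib}\bigl(D_\Lambda\to C(\mathbb Q_2,M^-_\Lambda)\bigr),\qquad \widetilde C=\mathrm{Fib}\bigl(C(G_S,M_\Lambda)\to(J\otimes\Lambda)\oplus C(\mathbb Q_2,M_\Lambda^-)\bigr).$$

**Step 1: $\mathrm{ch}\,\widetilde C$ is a unit at $(2)$, with $\lambda=2\sum g_p-2$.**

Let $\Omega=\Lambda/2$. Filter $M/2=E[2]$ by $\langle P\rangle$. By (H), $\langle P\rangle$ maps isomorphically onto $M^-/2$. It is also the reduction of $M^{c=-1}=T^{c=1}(1)$. So $\widetilde C/2$ is an extension of the two complexes
$$C'=\mathrm{Fib}\bigl(C(G_S,\Omega)\to J_2\oplus C(\mathbb Q_2,\Omega)\bigr),\qquad C''=\mathrm{Fib}\bigl(C(G_S,\Omega)\to J_1\bigr).$$
Here $J_r$ has $H^i(\mathbb R,\Omega)=\Omega$ in each degree $i\ge r$, with zero differentials.

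Let $C_0'$ and $C_0''$ be the same complexes with $S$ replaced by $\{2\}$. By the localisation sequence, the cones of $C'_0\to C'$ and $C_0''\to C''$ are both $\bigoplus_{p\mid N}\Omega/(\langle p\rangle-1)[-2]$. This complex has Euler characteristic $\sum g_p$.

By Shapiro's lemma, $C_0'/X^2$ and $C_0''/X^2$ are computed over $F=\mathbb Q(\sqrt2)$ with coefficients $\mathbb F_2$. The field $F$ has narrow class number one and a single prime above 2. Hence:

- $H^1(\mathcal O_F[\frac12],\mathbb F_2)=\langle-1,1+\sqrt2,\sqrt2\rangle$ has dimension 3.
- This group surjects onto the signs at the two real places.
- It injects into the 4-dimensional group $H^1(\mathbb Q_2(\sqrt2),\mathbb F_2)$, since a class in the kernel is unramified at all finite places.
- For $i\ge2$, $H^i(\mathcal O_F[\frac12],\mathbb F_2)$ maps isomorphically onto the sum of the cohomology groups at the real places.

So $C_0''/X^2$ has cohomology $\mathbb F_2$ in degrees 0 and 1, and $C_0'/X^2$ has cohomology $\mathbb F_2$ in degrees 2 and 3. All their other cohomology groups vanish.

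A complex over the discrete valuation ring $\Omega$ is the sum of its shifted cohomology groups. It follows that $C''_0\simeq\mathbb F_2[-1]$ and $C_0'\simeq\mathbb F_2[-3]$. Each has Euler characteristic $-1$. Now apply (6) with $\pi=2$.

**Step 2: $\mathrm{ch}\,\widetilde D$ is a unit at $(2)$, with $\lambda=\lambda(\mathbf L)$.**

There is an exact triangle $\widetilde D\to\widetilde C\to\bigoplus C_p(\Lambda)$, and
$$H^iC_p(\Lambda)=H^{i-1}\bigl(\mathbb F_p,H^1(I_p,M)\otimes\Lambda\bigr).$$
The module $H^1(I_p,M)=T_{I_p}$ has rank $2-e_p$. Its torsion contributes only finite groups, because $\langle p\rangle$ has infinite order. So $\mathrm{ch}\,C_p(\Lambda)$ is $1-a_p\langle p\rangle$ if $e_p=1$, and is 1 if $e_p=2$. Therefore
$$\lambda(\mathrm{ch}\,\widetilde D)=2\sum g_p-2-\sum(2-e_p)g_p,$$
which equals $\lambda(\mathbf L)$ by Proposition 3.1.

**Step 3: conclusion.**

By Lemma 4.1, the cone of $\mathbf y:\Lambda[-1]\to C(\mathbb Q_2,M^-_\Lambda)$ has $\mathrm{ch}=(2^kc_\infty\mathbf L)^{-1}$. The fibre of the map from $K$ to this cone is $\widetilde D$. Hence
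$$(2^kc_\infty\,\mathrm{ch}\,K)^{-1}=\mathbf L/\mathrm{ch}\,\widetilde D.$$
The left side lies in $\Lambda[\frac12]$ by (K3). The right side is a unit at $(2)$ and has $\lambda=0$. An element with these properties is a unit of $\Lambda$. ∎

## 6. Proofs of Theorem B and Corollary C

We first compute one local term. At 2, the module $A$ has an unramified divisible submodule of corank one on which Frobenius acts by $\kappa^{-1}$. Its invariants have order $n_2$. Inertia acts on the quotient through the inverse cyclotomic character, so the invariants of the quotient have order 2. They lift to $\langle P\rangle$. Thus
$$\#H^0(\mathbb Q_2,A)=2n_2.\tag{7}$$

*Proof of Theorem B(1).* Write $D=D_{\mathbb Z_2}$, and let $y\in H^1(D)$ be the image of $\mathbf y$. By (K4), $y=\pm2^kn_2\,\mathrm{reg}_2\beta$ modulo torsion.

We have $H^2(D)=H^2(D_\Lambda)/X$, and $H^1(D_\Lambda)/X$ injects into $H^1(D)$. By (K1), $H^1(D_\Lambda)$ is free of rank one at the prime $(X)$. So Theorem 5.1 shows that $H^2(D)$ is finite if and only if $y$ is not torsion. In that case $H^1(D)$ has rank one, and (6) with $\pi=X$ gives
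$$\#\bigl(H^1(D)/\mathbb Z_2y\bigr)=2^kc_\infty\,\#H^2(D).\tag{8}$$

We now compare $H^2(D)$ with $\mathrm{Sel}(E)$. We have $A=\mathrm{Hom}(M,\mu_{2^\infty})$, and the local conditions $H^1_f$ for $M$ and $A$ are exact annihilators of each other [BK, Proposition 3.8]. At $v=2$ and $v=\infty$ we have $H^1_f(\mathbb Q_v,M)=H^1(\mathbb Q_v,M)$; at 2 this holds because both have rank two. For $\bullet\in\{f,\mathrm{ur}\}$ put
$$Q_\bullet=\mathrm{coker}\Bigl(H^1(G_S,M)\to\bigoplus_{p\mid N}H^1(\mathbb Q_p,M)/H^1_\bullet\Bigr).$$
Poitou–Tate duality gives the exact sequence
$$0\to Q_f\to\mathrm{Sel}(E)^\vee\to H^2(G_S,M)\to\bigoplus_{v\mid2N\infty}H^2(\mathbb Q_v,M)\to H^0(\mathbb Q,A)^\vee\to0 .$$
The definition of $D$ gives the exact sequences
$$0\to Q_{\rm ur}\to H^2(D)\to H^2(G_S,M)\to\bigoplus_{v\mid N\infty}H^2(\mathbb Q_v,M),$$
$$0\to H^1(D)\to H^1_f(\mathbb Q,M)\to\bigoplus_{p\mid N}H^1_f/H^1_{\rm ur}\to Q_{\rm ur}\to Q_f\to0 .$$
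The group $H^2(\mathbb Q_2,M)=H^0(\mathbb Q_2,A)^\vee$ has order $2n_2$ by (7), and it surjects onto $H^0(\mathbb Q,A)^\vee$. Hence $H^2(D)$ is finite if and only if $\mathrm{Sel}(E)$ is, and then
$$[H^1_f(\mathbb Q,M):H^1(D)]\cdot\#H^2(D)=\frac{2n_2\prod\mathrm{Tam}_p\cdot\#\mathrm{Sel}(E)}{\#H^0(\mathbb Q,A)}.\tag{9}$$
The torsion subgroup of $H^1_f(\mathbb Q,M)$ is $H^0(\mathbb Q,E[2^\infty](1))$. So
$$\#\bigl(H^1_f(\mathbb Q,M)/\mathbb Z_2y\bigr)=2^kn_2\,\mathrm{ind}(\mathrm{reg}_2\beta)\cdot\#H^0(\mathbb Q,E[2^\infty](1)).$$
Combining this with (8) and (9) gives (2). ∎

*Proof of Theorem B(2).* Let $y^-$ be the image of $y$ in $H^1(\mathbb Q_2,M^-)$. This group has rank one, and its torsion subgroup $H^0(\mathbb Q_2,M^-\otimes\mathbb Q_2/\mathbb Z_2)$ has order 2. By local duality, $\#H^2(\mathbb Q_2,M^-)=n_2$.

By Lemma 4.1 at the prime $(X)$, the class $y^-$ is torsion if and only if $\mathcal L(E)=0$. If $\mathcal L(E)\ne0$, apply (6) to the local cone in Step 3 of §5. This gives
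$$2\,\mathrm{ind}(y^-)/n_2=2^kc_\infty\,|\mathcal L(E)|_2^{-1}.$$
Since $y=\pm2^kn_2\,\mathrm{reg}_2\beta$, the assertion follows. ∎

*Proof of Corollary C.* The substitution $x=4x'$, $y=8y'+4x'$ gives
$$y'^2+x'y'=x'^3+\tfrac{a+16b-1}4x'^2+abx'.$$
This curve satisfies (H) with $P=(0,0)$, and its conductor is $ab(16b-a)$. The three prime factors are distinct and $\equiv\pm3\pmod8$. So $\lambda(\mathbf L)=1$ by Proposition 3.1. This means that $\int\chi\,d\mu_E$ vanishes for exactly one odd continuous character $\chi$ of $\mathbb Z_2^\times$.

By the functional equation [MTT, §I.17], the set of such zeros is stable under $\chi\mapsto\chi^{-1}$. The unique zero therefore has order 2, so it is not $x\mapsto x^{-1}$. Thus $\mathcal L(E)\neq0$, and Theorem B applies.

The linear forms $8m+5$, $8n+3$ and $128n-8m+43$ have complexity one and no local obstruction. So they are simultaneously positive primes infinitely often [GT]. This gives infinitely many sets of multiplicative primes, and hence infinitely many $\overline{\mathbb Q}$-isogeny classes. ∎

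## 7. The class $\alpha_u$ and the proof of Theorem A

Let $u\in\mathbb Q\smallsetminus\{0,\pm1\}$ and $P=(0,0)\in E_u$. The element of [DGJK] is $\alpha_u=\{v,w\}+\{-1,h\}$, where
$$v=\frac{x+u^2}y,\qquad w=\frac{u(x+1)-y}{u(x+1)+y},\qquad h=\frac{u(x+1)+y}{x+u}.$$
For open $V\subset E_u$ we have $K_2^T(V)=H^2_{\mathcal M}(V,\mathbb Z(2))$. We compute $\mathrm{reg}_2$ using the étale cycle class map on this group. It sends symbols to cup products of Kummer classes, so modulo torsion and up to sign it is the map used in [DGJK] and [Ka].

**Proposition 7.1.** *The reduction of $\mathrm{reg}_2\alpha_u$ in $H^1(\mathbb Q,E_u[2])=\mathbb Q^\times\otimes E_u[2]$ is $(1+u)\otimes P$.*

*Proof.* Put $s=y/(u(x+1))$ and
$$g=\frac{1-s}{1+sv}=\frac{u(x+1)-y}{(1+u)(x+u)}.$$
We claim that
$$\alpha_u=\{1+u,x\}+2\{v,g\}.\tag{10}$$
First treat $u$ as a variable. The function field of the total space is then $\mathbb Q(s,v)$, and
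$$w=\frac{1-s}{1+s},\quad h=\frac{v-s}{v(1-s)},\quad x=\frac{s^2(v^2-1)}{v^2(1-s^2)},\quad 1+u=\frac{(v-s)(1+sv)}{v(1-s^2)}.$$
On the affine $v$-line over $\mathbb Q(s)$, the tame symbols are trivial except for those in the following table.

| | $v=0$ | $v=s$ | $v=-1/s$ |
|---|---|---|---|
| $\alpha_u$ | $-(1+s)/(1-s)$ | $-1$ | $1$ |
| $\{1+u,x\}$ | $-(1-s^2)$ | $-1$ | $s^{-2}$ |
| $2\{v,g\}$ | $(1-s)^{-2}$ | $1$ | $s^2$ |

By Milnor's exact sequence, the two sides of (10) differ by an element of $K_2(\mathbb Q(s))$. Each symbol in (10) has an entry equal to 1 at $v=1$, so specialising there shows that the difference is zero. All entries are units at the generic point of the fibre over any $u\neq0,\pm1$. Hence (10) holds on each $E_u$.

On $E_u$ we have
$$\operatorname{div}v=[(-u^2,0)]-[P]-[(-1,0)]+[O],$$
$$\operatorname{div}g=[(-1,0)]+[(u,u^2+u)]-[(-u,u^2-u)]-[O].$$
We have $g=1$ at $(-u^2,0)$, and $v=1$ at $(u,u^2+u)$ and $(-u,u^2-u)$. At $(-1,0)$ both $s$ and $v$ have poles, so the tame symbol $-vg$ equals 1 there. Thus $\{v,g\}\in K_2^T(V)$ for $V=E_u\smallsetminus\{O,P\}$.

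By (10), the class of $\alpha_u$ in $H^2(V,\mathbb F_2)$ is $(1+u)\cup(x)$. The Kummer class $(x)\in H^1(V_{\overline{\mathbb Q}},\mathbb F_2)$ is the image of $P\in E_u[2]$. So the proposition holds after mapping to $H^1(\mathbb Q,H^1(V_{\overline{\mathbb Q}},\mathbb F_2))$.

This map is injective. Indeed, in the exact sequence
$$0\to E_u[2]\to H^1(V_{\overline{\mathbb Q}},\mathbb F_2)\to\mathbb F_2\to0,$$
the connecting map sends 1 to the Kummer class of $P$. That class vanishes because $P=2\,(u,u^2+u)$. ∎

*Proof of Theorem A.* We have $\mathrm{ord}_2u=\pm2$, and rescaling $x$ gives an isomorphism $E_u\cong E_{1/u}$ fixing $P$. If $\mathrm{ord}_2u=2$, the substitution in the proof of Corollary C gives a model with reduction $y^2+xy=x^3+x$ at 2. Also, $P$ has the largest $x$-coordinate among the points of order 2, and $E_u$ has multiplicative reduction at its bad primes. So (H) holds, with $c_\infty=2$, $n_2=4$ and $\kappa\equiv1\pmod4$.

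(1) The torsion subgroup of $H^1(\mathbb Q_2,M^-)$ has order 2. Its generator reduces modulo 2 to the character by which Galois acts on $M^-/4$. Since $\kappa\equiv1\pmod4$, this is the class of $-1$ in $H^1(\mathbb Q_2,\mathbb F_2)=\mathbb Q_2^\times/\mathbb Q_2^{\times2}$.

By Proposition 7.1, the image of $\mathrm{reg}_2\alpha_u$ reduces to the class of $1+u$. Under our hypothesis this is the class of $3$ or $5$, which differs from those of $\pm1$. Therefore
$$\mathrm{reg}_2\alpha_u\text{ maps to a generator of }H^1(\mathbb Q_2,M^-)\text{ modulo torsion.}\tag{11}$$
In particular, $\iota_{u,2}=1$.

(2) The class $2\alpha_u$ extends to a regular proper model $\mathcal E$ [DGJK, Proposition 10.2]. For odd $p$ we have $H^2(\mathcal E_{\mathbb Z_p},\mathbb Q_2(2))=0$, by proper base change and weights. So $\mathrm{reg}_2\alpha_u\in H^1_f(\mathbb Q,M)$.

Let $p$ be a multiplicative prime, and let $n$ be the valuation of the minimal discriminant at $p$. Tate's uniformisation gives $H^1(I_p,M)_{\rm tors}=\mathbb Z_2/n$, with Frobenius acting by $pa_p$. The invariants have order $\mathrm{Tam}_p$, so $\mathrm{Tam}_p$ is the 2-part of $\gcd(n,p-a_p)$.

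The discriminant of $E_u$ is $16u^4(u^2-1)^2$. We have $a_p=1$ if $p\mid u$, and $a_p=(\frac{-1}p)$ if $p\mid u^2-1$. Hence $\prod\mathrm{Tam}_p=2^{\Sigma(u)}$. Since $u^2-1$ is not a square, both groups in the denominator of (2) have order 4 [DGJK, Proposition 5.1]. So if $\mathrm{Sel}(E_u)$ is finite, (2) becomes
$$\mathrm{ord}_2\,\mathrm{ind}(\mathrm{reg}_2\beta)=\Sigma(u)+s_u-2.\tag{12}$$
In that case $H^1_f(\mathbb Q,M)$ has rank one, and by (11) the map $H^1_f(\mathbb Q,M)\to H^1(\mathbb Q_2,M^-)$ is an isomorphism modulo torsion. By Theorem B(2), the left side of (12) equals $\mathrm{ord}_2\mathcal L(E_u)$.

If $\mathrm{Sel}(E_u)$ is infinite, then $\mathrm{reg}_2\beta=0$ by Theorem B(1). So $\mathcal L(E_u)=0$ by Theorem B(2), and both sides of the asserted formula are infinite.

(3) Assume (a). Both $\alpha_u$ and $\beta$ have nonzero real regulator, so $\beta=r\alpha_u$ with $r\in\mathbb Q^\times$. Comparing real regulators gives
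$$r=\pm L'(E_u,0)/F(u)=\pm Nq_u,$$
which proves (b). By part (1), $\mathrm{reg}_2\beta=r\,\mathrm{reg}_2\alpha_u\neq0$, so Theorem B(1) gives (c). Finally, $\mathrm{ind}(\mathrm{reg}_2\alpha_u)=1$ and $N$ is odd, so (12) reads $\mathrm{ord}_2q_u+2=\Sigma(u)+s_u$. ∎

As a check on the normalisations, take $u=4$, so that $N=15$ and $\Sigma(4)=2$. Proposition 3.1 shows that $\mathbf L$ is a unit, and Theorem A(2) gives $s_4=0$. This agrees with the descent in [DGJK]. The formula in Theorem A(3) then agrees with the proved value $q_4=-1/165$ recorded there.
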